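\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Formality and Deformation Quantization on Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the actions of a finite group $G$ on a compact manifold $M$ for which the Hochschild complex of $C^\infty(M)\rtimes G$ is a formal differential graded Lie algebra. They are exactly the actions whose Hochschild cohomology has no twisted part. In particular, the formality conjecture of Halbout and Tang fails for every orientation preserving action that is not free. We also remove the symplectic hypothesis from their description of noncommutative Poisson structures, and we determine the orientation preserving actions for which all these structures can be quantized.
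\end{abstract}

\maketitle

\section{Introduction}

The deformations of an associative algebra $A$ are controlled by its Hochschild complex $C^\bullet(A,A)$. Shifted by one, this complex is a differential graded Lie algebra under the Gerstenhaber bracket \cite{Ge}. If it is formal, the bracket on $HH^\bullet(A)$ already determines the deformation theory. Kontsevich \cite{Ko} proved formality for the smooth functions on a manifold and deduced that every Poisson structure can be quantized. For general algebras, Poisson structures were defined by Block and Getzler \cite{BG} and by Xu \cite{Xu}.

\begin{dfn}
A class $\Pi\in HH^2(A)$ is a noncommutative Poisson structure if $[\Pi,\Pi]=0$. A deformation quantization of $\Pi$ is an associative product $\sum_i\hbar^iC_i$ on $A[[\hbar]]$, where the $C_i$ are $2$-cochains, $C_0$ is the product of $A$, and $C_1$ represents $\Pi$.
\end{dfn}

Let a finite group $G$ act effectively on a compact connected manifold $M$, and put $A=C^\infty(M)\rtimes G$. Neumaier, Pflaum, Posthuma and Tang \cite{NPPT} proved that
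\begin{equation}\label{eq:HH}
HH^\bullet(A)=\Big(\bigoplus_{g\in G}\Gamma^\infty\big(\wedge^{\bullet-l(g)}TM^g\otimes\wedge^{l(g)}N^g\big)\Big)^G .
\end{equation}
Here $N^g$ is the normal bundle of the fixed point manifold $M^g$, and the locally constant function $l(g)$ is its rank. We call the sum over $g\neq1$ the \emph{twisted part}.

Halbout and Tang \cite{HT} studied the bracket on \eqref{eq:HH} and described the noncommutative Poisson structures for symplectic actions. They asked whether all these structures can be quantized, and conjectured that the Hochschild complex of $A$ is always formal \cite[Conjecture 1.2]{HT}.

Later work completed the computation of the bracket for linear actions; see Shepler and Witherspoon \cite{SW} and Negron and Witherspoon \cite{NW}. Halbout, Oudom and Tang \cite{HOT} quantized all constant structures, and all linear ones in the presence of an invariant complex structure, and took this as evidence for formality. They also observed that a twisted class can deform the center nontrivially. Negron and Schedler \cite{NS} showed that formality for the \emph{cup product} fails on projective Calabi--Yau quotients by non-free actions, and raised the corresponding question for the Lie structure.

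Our main result decides the conjecture of Halbout and Tang for every action.

\begin{thm}\label{thm:formal}
The following conditions are equivalent.
\begin{enumerate}
\item The Hochschild complex of $C^\infty(M)\rtimes G$ is a formal differential graded Lie algebra.
\item The twisted part of \eqref{eq:HH} is zero.
\item For every $g\ne1$ and every component $F$ of $M^g$, some element of $G$ commutes with $g$, fixes $F$ pointwise, and reverses the orientation of the normal spaces of $F$.
\end{enumerate}
If $G$ preserves an orientation of $M$, they hold if and only if the action is free.
\end{thm}

For example, for the involution $-1$ of a torus, formality holds exactly when the dimension is odd.

The obstruction comes from a bracket that \eqref{eq:HH} does not see. Take twisted classes attached to $g$ and $g^{-1}$ along a fixed component $F$ of codimension $d$. Their bracket vanishes in $HH^\bullet(A)$. We show that it does not vanish in the cohomology \emph{with supports in $F$} of a formal neighborhood. We then twist the Hochschild complex by $d$ commuting vector fields which make the complement of $F$ acyclic in the relevant weights. The bracket with supports reappears as a Massey product of the two classes and the vector fields.

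We also show, in Theorem \ref{thm:poisson}, that the description of noncommutative Poisson structures in \cite[Theorem 5.1]{HT} needs no symplectic form. For linear actions this is known from \cite{SW,NW}. Non-formality alone does not produce a Poisson structure that cannot be quantized, so the quantization question needs a separate argument. The next theorem answers it for a class of actions that contains all symplectic ones.

\begin{thm}\label{thm:quant}
Suppose that $G$ preserves an orientation of $M$. Every noncommutative Poisson structure on $C^\infty(M)\rtimes G$ has a deformation quantization if and only if $\dim M\le2$ or no $M^g$ has a component of codimension two.
\end{thm}

Section 2 collects the facts about \eqref{eq:HH} that we need. In Section 3 we pass from $M$ to a formal neighborhood and introduce cohomology with supports. Section 4 computes the bracket with supports and proves Theorem \ref{thm:formal}. Section 5 treats Poisson structures and proves Theorem \ref{thm:quant}.

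\begin{rmk}
As in \cite{HT}, the ground field is $\R$ and cochains on $A$ are continuous. Formality means that there is an $L_\infty$ quasi-isomorphism $HH^\bullet(A)[1]\to C^\bullet(A,A)[1]$. We impose no continuity or locality on this morphism.
\end{rmk}

\section{Hochschild cohomology of $C^\infty(M)\rtimes G$}

\subsection{The Koszul map}
Let $x_i$ be finitely many commuting elements of an algebra, and let $W$ be a bimodule. Put $K(W)=W\otimes\wedge^\bullet\langle\partial_{x_i}\rangle$, with differential $\sum_i\partial_{x_i}\wedge[x_i,\cdot\,]$. The \emph{Koszul map}
\[
\phi\longmapsto\sum_{i_1,\dots,i_r}\phi(x_{i_1},\dots,x_{i_r})\,\partial_{x_{i_1}}\wedge\dots\wedge\partial_{x_{i_r}}
\]
is a chain map from Hochschild cochains to $K(W)$. It takes the cup product to the product $(w\,\partial_I)(w'\partial_J)=ww'\,\partial_I\wedge\partial_J$. For a finite group $\Gamma$ acting linearly, it identifies $H^\bullet(\R[x]\rtimes\Gamma,W)$ with $H^\bullet(K(W))^\Gamma$.

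Write $\cO=C^\infty(M)$. In coordinates that linearize the action, the isomorphism \eqref{eq:HH} applies the Koszul map, restricts the $g$-component to $M^g$, and keeps the terms that contain all normal directions. We denote this last projection by $pr^g$. We use the following facts from \cite{NPPT} and \cite[Sections 2 and 4]{HT}.

The center $HH^0(A)=\cO^G$ acts on \eqref{eq:HH} by multiplication. Components with $l(g)$ odd contribute nothing. On the untwisted part the bracket is the Schouten bracket, and an invariant vector field acts on all of \eqref{eq:HH} by Lie derivative. Finally, let $\pi$ be an invariant bivector field and let $\Lambda=\sum_g\Lambda_g$ be a twisted class of degree two. By \cite[Example 4.6]{HT},
\begin{equation}\label{eq:mixed}
[\pi,\Lambda]=\sum_g pr^g\big([\pi,\widetilde\Lambda_g]|_{M^g}\big),
\end{equation}
where $\widetilde\Lambda_g$ is the extension of $\Lambda_g$ to a tubular neighborhood of $M^g$.

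\subsection{Generic points}\label{ss:generic}
Let $g\ne1$ and let $F$ be a component of $M^g$ of codimension $d$. Call $p\in F$ \emph{generic} if its stabilizer $\Gamma$ fixes $F$ pointwise. Such points are dense in $F$, since an isometry of an invariant metric that fixes an open subset of $F$ fixes all of $F$.

Near a generic point we choose a coordinate ball $\Omega$ with coordinates
\[
x=(y,z)=(y_1,\dots,y_d,z_1,\dots,z_k)\in V\times\R^k .
\]
We arrange that $\Gamma$ acts orthogonally on $V$ and trivially on $\R^k$, and that $\gamma\Omega\cap\Omega=\emptyset$ for $\gamma\notin\Gamma$. Thus $F\cap\Omega=\{y=0\}$ and $V^g=0$. Put $E=\sum_iy_i\partial_{y_i}$. Let $\chi$ be a $\Gamma$-invariant cut-off function on $\Omega$, equal to $1$ near $p$. If $\eta$ is a $\Gamma$-invariant section on $\Omega$, we write $\chi\eta$ also for the $G$-invariant extension of $\chi\eta$ to $M$.

Let $C_\Gamma(g)$ be the centralizer of $g$ in $\Gamma$. If $C_\Gamma(g)\subset SO(V)$, we have the $\Gamma$-invariant sections
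\begin{equation}\label{eq:sigma}
\begin{split}
\sigma_0&=\sum_{\gamma\in\Gamma/C_\Gamma(g)}\det(\gamma)\;\gamma g\gamma^{-1}\;\partial_{y_1}\wedge\dots\wedge\partial_{y_d},\\
\sigma_0'&=\sum_{\gamma\in\Gamma/C_\Gamma(g)}\det(\gamma)\;\gamma g^{-1}\gamma^{-1}\;\partial_{y_1}\wedge\dots\wedge\partial_{y_d}.
\end{split}
\end{equation}

\begin{lem}\label{lem:criterion}
The twisted part of \eqref{eq:HH} is nonzero if and only if $C_\Gamma(g)\subset SO(V)$ for some $g\ne1$ and some component $F$ of $M^g$.
\end{lem}

\begin{proof}
A nonzero invariant section is nonzero at some generic point $p$. Its value there is fixed by $C_\Gamma(g)$, which acts on $\wedge^\bullet T_pF\otimes\wedge^dV$ through the determinant. Conversely, if the condition holds, $\chi\sigma_0$ is a nonzero twisted class.
\end{proof}

\subsection{Brackets of normal classes}
Call a class \emph{normal of degree $d$} if it is a sum of sections of the bundles $\wedge^{l(g)}N^g$ with $l(g)=d$. The support of a class is the union in $M$ of the supports of its components. For linear actions, the following lemma is contained in the vanishing results of \cite{NW}.

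\begin{lem}\label{lem:normal}
Let $\sigma,\sigma'$ be normal of degree $d>0$. Then $[u,\sigma]=0$ for all $u\in\cO^G$. The class $[\sigma,\sigma']$ is supported in the support of $\sigma$, and it vanishes near every generic point of a fixed component of codimension $d$.
\end{lem}

\begin{proof}
If $v\in\cO^G$ kills $\sigma$, then $v[u,\sigma]=[u,v\sigma]=0$. So $[u,\sigma]$ is supported in the support of $\sigma$. It has degree $d-1$, so it lives on components of codimension less than $d$. The support of $\sigma$ is nowhere dense in these, and hence $[u,\sigma]=0$.

The Leibniz rule now gives $[u\sigma,\sigma']=u[\sigma,\sigma']=[\sigma,u\sigma']$. This proves the second claim. For the third, it allows us to assume that $\sigma$ and $\sigma'$ are supported in $G(F\cap\Omega)$. The same then holds for $[\sigma,\sigma']$, so by continuity its only components are those over the translates of $F$. Choose $\chi=1$ near the supports. The vector field $\chi E$ acts as $-d$ on $\sigma$, on $\sigma'$ and on all these components. By the Jacobi identity it also acts on $[\sigma,\sigma']$ as $-2d$. Therefore $[\sigma,\sigma']=0$.
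\end{proof}

\section{Localization and quasi-isomorphisms}

In this section we fix a generic point $p$ as in Section \ref{ss:generic}, and put
\[
P=\R[y,z]\rtimes\Gamma,\qquad B=\R[[y,z]]\rtimes\Gamma .
\]

\subsection{Differential cochains}
Choose homogeneous $f_1,\dots,f_d\in\R[y]^\Gamma$ of a common degree $m>2d$ whose only common complex zero is the origin. Suitable powers of a homogeneous system of parameters will do. Put $t=(f_1,\dots,f_d,z_1,\dots,z_k)$ and $S=\R[t]$. Then $S$ is a central polynomial subalgebra of $P$, and $P$ has a finite $S$-basis $(e_\alpha)$ that is homogeneous in $y$.

Let $J\subset S\otimes S$ be the ideal of the diagonal, and let $W$ be a $J$-torsion $P$-bimodule. Denote by $D^r(W)\subset C^r(P,W)$ the space of cochains of the form
\begin{equation}\label{eq:diff}
\phi(s_1e_{\alpha_1},\dots,s_re_{\alpha_r})=\sum_\nu\partial_t^{\nu_1}(s_1)\cdots\partial_t^{\nu_r}(s_r)\,c_{\alpha,\nu}\qquad(s_i\in S),
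\end{equation}
with finitely many nonzero coefficients $c_{\alpha,\nu}\in W$. Equivalently, these are the bimodule maps $P^{\otimes(r+2)}\to W$ that are killed by a power of the ideal of the diagonal in $S^{\otimes(r+2)}$. They form a subcomplex.

\begin{lem}\label{lem:diff}
The inclusion $D^\bullet(W)\subset C^\bullet(P,W)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Both complexes are exact functors of $W$, the first one by \eqref{eq:diff}, and they have the same $H^0$. By dimension shifting, it is enough to embed $W$ in a $J$-torsion bimodule $W'$ for which neither has higher cohomology. Take for $W'$ the $J$-torsion part of the injective bimodule $\Hom_\R(P\otimes P,W)$. Since $P\otimes P^{op}$ is finite over its central Noetherian subring $S\otimes S$, the Artin--Rees lemma shows that $W'$ is injective. This settles $C^\bullet(P,W')$. The space $D^r(W')$ is the torsion part of $\Hom_\R(P^{\otimes(r+2)},W)$ for the ideal of the diagonal. The usual contracting homotopy $\phi\mapsto\phi(1,\cdots)$ preserves these torsion parts, which settles $D^\bullet(W')$.
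\end{proof}

For $I\subset\{1,\dots,d\}$ let $B_I=B[f_i^{-1}:i\in I]$. Formula \eqref{eq:diff} extends each element of $D^\bullet(B_I)$ to a cochain on $B_I$. In this way $D^\bullet(B_I)$ is a subcomplex of $C^\bullet(B_I,B_I)$ that is closed under cup products and insertions. The localization maps respect these operations. We abbreviate $D=D^\bullet(B)$. Its elements are continuous for the adic topology, and it contains $E$.

Give weight $1$ to the $y_i$ and weight $0$ to the $z_i$ and to $\Gamma$. Each element of $D^\bullet(B_I)$ is a series $\sum_{w\ge w_0}\phi_w$ with $[E,\phi_w]=w\phi_w$, and its terms can be rescaled freely. Collecting weights modulo $m$ gives
\[
D^\bullet(B_I)=\bigoplus_{j\in\Z/m}D^\bullet(B_I)_j .
\]
The operator $[E,\cdot\,]-s$ is invertible on $D^\bullet(B_I)_j$ for every integer $s\not\equiv j$. The Koszul map preserves weights when $\partial_{y_i}$ has weight $-1$. In particular $\sigma_0$ and $\sigma_0'$, when defined, give classes of weight $-d$ in $H^d(D)$.

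\subsection{From the manifold to a formal neighborhood}
Taylor expansion along the orbit $Gp$ gives a homomorphism $\rho:A\to\Mat(B)$. The matrices are indexed by $Gp$, and $\rho(\cO)$ is diagonal. A cochain $\phi$ on $B$ extends to matrices by
\[
\phi(T_1b_1,\dots,T_rb_r)=T_1\cdots T_r\,\phi(b_1,\dots,b_r)\qquad(T_i\in\Mat(\R)),
\]
and this extension is a map of differential graded Lie algebras. Composition with $\rho$ gives
\[
C^\bullet(A,A)\xrightarrow{\ \rho_*\ }C^\bullet(A,\Mat(B))\xleftarrow{\ \rho^*\ }D .
\]

\begin{lem}\label{lem:taylor}
The map $\rho^*$ is a quasi-isomorphism. The induced map $HH^\bullet(A)\to H^\bullet(D)=H^\bullet(K(B))^\Gamma$ is Taylor expansion at $p$.
\end{lem}

\begin{proof}
We have $H^\bullet(A,\Mat(B))=H^\bullet(\cO,\Mat(B))^G$. Left and right multiplication by a function induce the same map on the cohomology of $\cO$. A function separating two points of the orbit therefore shows that the off-diagonal entries contribute nothing. The group permutes the diagonal entries transitively, which leaves $H^\bullet(\cO,B)^\Gamma$.

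The Koszul map identifies $H^\bullet(\cO,B)$ with $H^\bullet(K(B))$. This is the local form of Connes' computation \cite[Lemma 44]{Co}. Indeed, $B$ is a module over $C^\infty(\Omega\times\Omega)$, and over $\Omega\times\Omega$ the bar complex of $\cO$ and the Koszul complex are both topologically projective resolutions of $C^\infty(\Omega)$. Both claims now follow from Lemma \ref{lem:diff} and the description of \eqref{eq:HH} by the Koszul map.
\end{proof}

Let $R$ be a finite dimensional graded commutative local algebra with maximal ideal $\fm$ and residue field $\R$. A Maurer--Cartan element $\Xi$ of $C^\bullet(A,A)[1]\otimes\fm$ is a curved $A_\infty$ deformation of $A$ over $R$. A \emph{local form} of $\Xi$ consists of a Maurer--Cartan element $\widehat\Xi$ of $D[1]\otimes\fm$ and an $A_\infty$ morphism $\Phi\equiv\rho\pmod\fm$ between the resulting deformations of $A$ and $\Mat(B)$. The next lemma is a version of a standard invariance principle; compare \cite{Ke}.

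\begin{lem}\label{lem:transfer}
Every local form of $\Xi$ modulo an ideal $\mathfrak a\subset\fm$ lifts to a local form of $\Xi$. Modulo $\fm^2$, the class of $\widehat\Xi$ is the Taylor expansion of the class of $\Xi$.
\end{lem}

\begin{proof}
By induction we may assume $\mathfrak a\fm=0$. Choose arbitrary lifts of $\widehat\Xi$ and of the components of $\Phi$. Let $\mu$ and $\widehat\mu$ be the coderivations of the bar coalgebras defined by the deformed products, so that $\mu^2=0$. The two defects $\widehat\mu^2$ and $\widehat\mu\Phi-\Phi\mu$ are given by elements of $D\otimes\mathfrak a$ and $C^\bullet(A,\Mat(B))\otimes\mathfrak a$. The identities
\[
[\widehat\mu,\widehat\mu^2]=0,\qquad \widehat\mu(\widehat\mu\Phi-\Phi\mu)+(\widehat\mu\Phi-\Phi\mu)\mu=\widehat\mu^2\Phi
\]
say that together they form a cocycle in the cone of $\rho^*$. Changing the lifts changes this cocycle by an arbitrary coboundary. The cone is acyclic by Lemma \ref{lem:taylor}, so both defects can be removed. Modulo $\fm^2$, the equation $\widehat\mu\Phi=\Phi\mu$ says that $\rho^*\widehat\Xi$ and $\rho_*\Xi$ are cohomologous.
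\end{proof}

\subsection{Cohomology with supports}
Let
\[
\check D=\bigoplus_{I\subset\{1,\dots,d\}}D^\bullet(B_I)[-|I|]
\]
be the total complex of the augmented \v Cech complex. Let $\iota:\check D\to D$ be the projection to $I=\emptyset$. We regard $H^\bullet(\check D)$ as cohomology with supports in $\{y=0\}$.

The complex $D$ acts termwise on $\check D$ by brackets and cup products, and $\iota$ respects these actions. For $\alpha,\beta\in H^\bullet(D)$ and $\kappa\in H^\bullet(\check D)$ we have
\begin{equation}\label{eq:leibniz}
[\alpha\cup\beta,\kappa]=\alpha\cup[\beta,\kappa]\pm[\alpha,\kappa]\cup\beta .
\end{equation}
Indeed, Gerstenhaber's homotopy for this identity \cite{Ge} inserts $\alpha$ and $\beta$ into $\kappa$, so it commutes with localization.

The $f_i$ form a regular sequence with the same zero set as the $y_i$. So the augmented \v Cech complex of $B$ has cohomology only in degree $d$, where it is $\cE\rtimes\Gamma$ with
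\[
\cE=H^d_{(y)}(\R[[y,z]])=\R[[z]]\otimes(y_1\cdots y_d)^{-1}\R[y_1^{-1},\dots,y_d^{-1}] .
\]
By Lemma \ref{lem:diff}, the Koszul map gives an isomorphism
\begin{equation}\label{eq:supp}
H^\bullet(\check D)\cong H^{\bullet-d}\big(K(\cE\rtimes\Gamma)\big)^\Gamma
\end{equation}
that is compatible with cup products by $H^\bullet(D)$. The elements of $\cE$ killed by all the $y_i$ form the space $\R[[z]]\,(y_1\cdots y_d)^{-1}$, on which $\Gamma$ acts through $\det=\pm1$.

\section{Gerstenhaber bracket and formality}

In Sections 4.1 and 4.2 we assume that $C_\Gamma(g)\subset SO(V)$, so that the classes \eqref{eq:sigma} are defined.

\subsection{The bracket with supports}
The statement about the cup product in the next proposition is a local counterpart of the phenomenon found in \cite{NS}. The Euler field converts it into a statement about the bracket.

\begin{prop}\label{prop:supp}
If $\kappa\in H^d(\check D)$ and $\iota\kappa=\sigma_0'$, then $\kappa\cup\sigma_0\ne0$ and $[\sigma_0,\kappa]\ne0$.
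\end{prop}

\begin{proof}
\noindent{\bf Step I: the cup product.}
Under \eqref{eq:supp}, $\kappa$ is a $\Gamma$-invariant element $\sum_h\kappa_hh$ of $\cE\rtimes\Gamma$ that commutes with the coordinates. So $(y_i-h(y_i))\kappa_h=0$ for all $i$. Since $V^g=0$, the element $\kappa_{g^{-1}}$ is killed by all the $y_i$. Invariance then gives
\[
\kappa_{\gamma g^{-1}\gamma^{-1}}=\gamma(\kappa_{g^{-1}})=\det(\gamma)\,\kappa_{g^{-1}} .
\]
The map $\iota$ respects the decomposition of the Koszul complexes over $h\in\Gamma$, and the $g^{-1}$-component of $\sigma_0'$ is nonzero in cohomology. Hence $\kappa_{g^{-1}}\ne0$. The identity component of $\kappa\cup\sigma_0$ is
\[
\sum_{\gamma\in\Gamma/C_\Gamma(g)}\det(\gamma)^2\,\kappa_{g^{-1}}\,\partial_{y_1}\wedge\dots\wedge\partial_{y_d}
=[\Gamma:C_\Gamma(g)]\,\kappa_{g^{-1}}\,\partial_{y_1}\wedge\dots\wedge\partial_{y_d}.
\]
The differential of $K(\cE)$ is zero, so this is a nonzero class.

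\noindent{\bf Step II: the bracket.}
We have $E\cup\sigma_0=0$ in $H^\bullet(D)$, because $E\wedge\partial_{y_1}\wedge\dots\wedge\partial_{y_d}=0$. By \eqref{eq:leibniz},
\[
E\cup[\sigma_0,\kappa]=\pm[E,\kappa]\cup\sigma_0 .
\]
Now $\iota[E,\kappa]=-d\,\sigma_0'$. Step I, applied to $-[E,\kappa]/d$, shows that the right side is nonzero.
\end{proof}

\subsection{Twisting by commuting vector fields}
The $f_i$ have the same degree, so the vector fields $f_iE$ commute. Let $\Theta$ be the exterior algebra on generators $\theta_1,\dots,\theta_d$ of degree one, and consider the Maurer--Cartan element
\[
Q=\sum_i\theta_i\,f_iE .
\]
If $C$ is one of $D$, $D^\bullet(B_I)$ and $\check D$, write $C^Q$ for $C\otimes\Theta$ with $[Q,\cdot\,]$ added to the differential. These complexes still decompose by weights modulo $m$, and $D^Q$ acts on $\check D^Q$ by brackets. Setting the $\theta_i$ to zero gives a map $H^\bullet(C^Q)\to H^\bullet(C)$, which we call \emph{reduction}.

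\begin{lem}\label{lem:acyclic}
If $j\not\equiv0\pmod m$, then $\iota:\check D^Q_j\to D^Q_j$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
It suffices to show that $D^\bullet(B_I)^Q_j$ is acyclic for $I\ne\emptyset$. Put $H=H^\bullet(D^\bullet(B_I))_j$. The filtration by degree in $\theta$ gives a spectral sequence whose first page is the Koszul complex of the commuting operators $[f_iE,\cdot\,]$ on $H$. So we need only show that one of these operators is invertible.

Take $f=f_i$ with $i\in I$, and write $L=[E,\cdot\,]$. In cohomology,
\[
[fE,\eta]=fL\eta\pm E\cup[f,\eta],\qquad E\cup E=0,\qquad [fE,E]=-mfE .
\]
It follows that $[fE,\cdot\,]$ preserves the subspace $E\cup H$. It acts there as $f(L-m)$, and it acts on the quotient $H/(E\cup H)$ as $fL$. The operators $f$, $L$ and $L-m$ are invertible on $H$ and commute with $E\cup$. They are therefore invertible on the subspace and on the quotient.
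\end{proof}

\begin{prop}\label{prop:massey}
If $\xi,\xi'\in H^d(D^Q)$ reduce to $\sigma_0$ and $\sigma_0'$, then $[\xi,\xi']\ne0$.
\end{prop}

\begin{proof}
Decompose $\xi=\sum\xi_j$ and $\xi'=\sum\xi'_j$ by weights modulo $m$. The components $\xi_{-d}$ and $\xi'_{-d}$ reduce to $\sigma_0$ and $\sigma_0'$, and all other components reduce to zero. For $j\not\equiv0$, Lemma \ref{lem:acyclic} gives lifts $\tilde\xi_j,\tilde\xi'_j\in H^d(\check D^Q_j)$. Since $m>2d$, neither $-d$ nor $-2d$ is zero modulo $m$. With the sign given by graded antisymmetry, the class
\[
\sum_{j\not\equiv0}[\xi_{-2d-j},\tilde\xi'_j]\pm[\xi'_0,\tilde\xi_{-2d}]\ \in\ H^\bullet(\check D^Q_{-2d})
\]
is mapped by $\iota$ to the component $[\xi,\xi']_{-2d}$. Its reduction is $[\sigma_0,\kappa]$, where $\kappa$ is the reduction of $\tilde\xi'_{-d}$. We have $\iota\kappa=\sigma_0'$, so the class is nonzero by Proposition \ref{prop:supp}. By Lemma \ref{lem:acyclic}, its image under $\iota$ is nonzero too.
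\end{proof}

\subsection{The formality criterion}
We use Dolgushev's equivariant form of Kontsevich's theorem \cite[Theorem 5]{Do}. For a finite group acting on $M$, it gives an equivariant $L_\infty$ quasi-isomorphism from polyvector fields to polydifferential operators. An invariant polydifferential operator $\phi$ extends to $A$ by
\[
\phi(a_1g_1,\dots,a_rg_r)=\phi\big(a_1,g_1(a_2),\dots,g_1\cdots g_{r-1}(a_r)\big)\,g_1\cdots g_r ,
\]
and this extension is a map of differential graded Lie algebras. We obtain an $L_\infty$ morphism
\begin{equation}\label{eq:dolgushev}
\Gamma^\infty(\wedge^\bullet TM)^G[1]\longrightarrow C^\bullet(A,A)[1]
\end{equation}
that induces the inclusion of the untwisted part of \eqref{eq:HH}.

\begin{proof}[Proof of Theorem \ref{thm:formal}]
Conditions (2) and (3) are equivalent by Lemma \ref{lem:criterion}. If $G$ preserves an orientation, then $\Gamma\subset SO(V)$ at every generic point, so (3) says that the action is free. If (2) holds, then \eqref{eq:dolgushev} is a quasi-isomorphism and (1) holds.

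Suppose now that (2) fails and that $U:HH^\bullet(A)[1]\to C^\bullet(A,A)[1]$ is an $L_\infty$ quasi-isomorphism. After composing with an automorphism of $HH^\bullet(A)[1]$, we may assume that $U_1$ induces the identity. Choose $g$ and $p$ as in Lemma \ref{lem:criterion}, and note that $d$ is even. Put
\[
\sigma=\chi\sigma_0,\qquad\sigma'=\chi\sigma_0',\qquad X_i=\chi f_iE,\qquad X=\sum_i\theta_iX_i .
\]
The $X_i$ commute, because $E(\chi f_i)=(E\chi+m\chi)f_i$. They vanish to second order along $F$, so $[X_i,\sigma]=[X_i,\sigma']=0$. By Lemma \ref{lem:normal}, $[\sigma,\sigma']=0$.

\noindent{\bf Step I: normalizing the image of $X$.}
The element $X$ is Maurer--Cartan both in $HH^\bullet(A)[1]\otimes\Theta$ and in $C^\bullet(A,A)[1]\otimes\Theta$. For degree reasons, its image $U_*(X)$ has only terms that are linear or quadratic in $\theta$. The linear term is $X$ plus a coboundary. After a gauge transformation by some $a=\sum_i\theta_ia_i$ with $a_i\in A$, the image therefore becomes
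\[
X+\omega,\qquad\omega=\sum_{i<j}\theta_i\theta_j\,\omega_{ij},\qquad\omega_{ij}\in A .
\]
The Maurer--Cartan equation says that the $\omega_{ij}$ are central and that $[X,\omega]=0$. Hence $X-\omega$ is Maurer--Cartan in $HH^\bullet(A)[1]\otimes\Theta$.

The map $U_1$ is the identity on the center. The higher terms of $U_*(X-\omega)$ that involve $\omega$ have negative Hochschild degree, so they vanish. Thus $U_*(X-\omega)=U_*(X)-\omega$. As $[a,\omega]=0$, the same gauge transformation takes this element to $X$.

\noindent{\bf Step II: adding the twisted classes.}
Let $R=\Theta[c,c']/(c^2,c'^2)$, with $c$ and $c'$ of degree $2-d$. By Lemma \ref{lem:normal}, $\omega$ commutes with $\sigma$ and $\sigma'$. So
\[
X-\omega+c\,\sigma+c'\sigma'
\]
is a Maurer--Cartan element of $HH^\bullet(A)[1]\otimes\fm$. Apply $U_*$ and then the gauge transformation of Step I. We obtain a Maurer--Cartan element $\Xi$ of $C^\bullet(A,A)[1]\otimes\fm$ with $\Xi\equiv X$ modulo $(c,c')$. Modulo $\fm^2$, its coefficients of $c$ and $c'$ represent $\sigma$ and $\sigma'$.

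\noindent{\bf Step III: localizing.}
The map $\rho$ intertwines $X_i$ with $f_iE$, so $(Q,\rho)$ is a local form of $\Xi$ modulo $(c,c')$. By Lemma \ref{lem:transfer} it lifts to a local form with
\[
\widehat\Xi=Q+c\,\xi+c'\xi'+cc'\eta,\qquad \xi,\xi',\eta\in D\otimes\Theta .
\]
The Maurer--Cartan equation says that $\xi$ and $\xi'$ are cocycles of $D^Q$ and that $[\xi,\xi']$ is a coboundary. Their classes reduce to $\sigma_0$ and $\sigma_0'$. This contradicts Proposition \ref{prop:massey}.
\end{proof}

\section{Noncommutative Poisson structures and their quantization}

\subsection{Noncommutative Poisson structures}
Every class in $HH^2(A)$ is the sum of an invariant bivector field and a normal class of degree two.

\begin{thm}\label{thm:poisson}
Let $\pi$ be an invariant bivector field and $\Lambda=\sum_g\Lambda_g$ a normal class of degree two. Then $\pi+\Lambda$ is a noncommutative Poisson structure if and only if $[\pi,\pi]=0$ and $pr^g([\pi,\widetilde\Lambda_g]|_{M^g})=0$ for all $g$.
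\end{thm}

\begin{proof}
The class $[\Lambda,\Lambda]$ has degree three, so its components have $l(g)=0$ or $l(g)=2$. By Lemma \ref{lem:normal}, each of them vanishes on a dense set. Thus $[\Lambda,\Lambda]=0$. The class $[\pi,\pi]$ is untwisted, and $[\pi,\Lambda]$ is the twisted class \eqref{eq:mixed}, so they must vanish separately.
\end{proof}

\subsection{Obstructed structures}
Let $F$ be a fixed component of codimension two and dimension $k\ge1$. Assume that its generic stabilizer $\Gamma=\langle g\rangle$ is a group of rotations of order $n\ge2$. Then $\sigma_0=g\,\partial_{y_1}\wedge\partial_{y_2}$. Define the $\Gamma$-invariant bivector field
\[
\pi_0=\begin{cases}
(y_1^2+y_2^2)\,\partial_{z_1}\wedge E,& n\ge3,\\[2pt]
(y_1^3y_2+y_2^4)\,\partial_{y_1}\wedge\partial_{y_2}+\tfrac12y_1y_2\,\partial_{z_1}\wedge E,& n=2 .
\end{cases}
\]
Away from $F$ we can write $\pi_0=E\wedge Y$ with $[E,Y]=2Y$. Hence $\chi\pi_0$ is a Poisson bivector field. Its $1$-jet vanishes along $F$. By Theorem \ref{thm:poisson},
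\[
\Pi=\chi\pi_0+\chi\sigma_0
\]
is a noncommutative Poisson structure.

\begin{prop}\label{prop:obstructed}
The structure $\Pi$ has no deformation quantization.
\end{prop}

The proof filters a supposed quantization so that its associated graded algebra comes from a symplectic reflection algebra at $t=0$. For $n=2$ we then pass to the spherical subalgebra, as Etingof and Ginzburg do in \cite{EG}.

\begin{proof}
Suppose that $\Pi$ has a quantization. Apply Lemma \ref{lem:transfer} modulo successive powers of $\hbar$, and complexify. We obtain a deformation $\cA$ of $B\otimes\C$ over $\C[[\hbar]]$, with coefficients in $D\otimes\C$ and first order class $\pi_0+\sigma_0$.

\noindent{\bf Step I: a filtration.}
We now write $x,y$ for linear coordinates on $V\otimes\C$ with $gxg^{-1}=\zeta x$ and $gyg^{-1}=\zeta^{-1}y$, where $\zeta$ is a primitive $n$-th root of unity. For $n=2$ take $(x,y)=(y_1,y_2)$. For $n\ge3$, rescale $y$ and $z_1$ so that
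\[
\sigma_0=g\,\partial_x\wedge\partial_y,\qquad\pi_0=xy\,\partial_{z_1}\wedge E .
\]

Since idempotents lift, $g$ lifts to an element of $\cA$ of order $n$. Lift $x,y,z_i$ to eigenvectors of conjugation by this element, and keep the same names. The commutators of the lifts, divided by $\hbar$ and reduced modulo $\hbar$, form an invariant Koszul cocycle that represents $\pi_0+\sigma_0$. Changing the lifts changes it by an arbitrary invariant coboundary. So we may assume that it equals $\pi_0+\sigma_0$.

Each element of $\cA$ is uniquely a series in the ordered monomials $\hbar^rx^iy^jz^\nu g^s$ with $0\le s<n$. Give such a monomial the degree $2r+i+j$, and let $\cF^q$ consist of the series whose terms all have degree at least $q$. The commutators of $x,y,z_i$ are divisible by $\hbar$, so reordering never lowers the degree. Thus $\cF$ is an algebra filtration. In $\gr\cA$ the $z_i$ are central, and
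\begin{equation}\label{eq:sra}
xy-yx=\hbar g .
\end{equation}

The commutators $[z_i,z_j]$ lie in $\hbar^2\cA\subset\cF^4$. The commutators $[z_i,x]$ and $[z_i,y]$ lie in $\cF^5$. Indeed, their terms linear in $\hbar$ are cubic in $x,y$, and each remaining term contains $\hbar^2$ and a factor $x$ or $y$, because $\zeta\ne1$. So $\ad z_i$ raises the filtration by $4$. In particular $\ad z_1$ induces a derivation $\delta$ of $\gr\cA$ of degree $4$, which kills $\hbar$ and $g$.

\noindent{\bf Step II: the case $n\ge3$.}
Put $s=xy$ and $s'=yx$ in $\gr\cA$. Since $\zeta\ne\zeta^{-1}$, equivariance and degree give
\[
\delta x=\hbar(s+\hbar\alpha)x,\qquad\delta y=\hbar\,y(s+\hbar\alpha')
\]
for some $\alpha,\alpha'$ in the group algebra of $\Gamma$ over $\C[[z]]$. Put $\gamma=\alpha+\alpha'$. Define $\gamma^\sharp$ by $y\gamma=\gamma^\sharp y$, so that $g^\sharp=\zeta g$. Then
\[
\delta s=\hbar(2s^2+\hbar\gamma s),\qquad\delta s'=\hbar(2s'^2+\hbar\gamma^\sharp s') .
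\]
By \eqref{eq:sra} we have $s=s'+\hbar g$, and hence $\delta s=\delta s'$. This reads
\[
(4g+\gamma-\gamma^\sharp)\,s'+\hbar\,(2g+\gamma)\,g=0 .
\]
The second coefficient forces $\gamma=-2g$. The first then equals $2(1+\zeta)g$, which is not zero. This is a contradiction.

\noindent{\bf Step III: the case $n=2$, reduction to a quadric.}
Put $e=(1+g)/2$ and $\cB=e\cA e$. By \eqref{eq:sra}, the elements $a=x^2$, $b=y^2$ and $w=(xy+yx)/2$ are central in $\gr\cA$, and
\[
\gr\cB=\C[[z]][\hbar,a,b,w]\big/(ab-w^2+\hbar^2/4).
\]
This algebra is commutative and lies in even degrees. So commutators in $\cB$ raise the filtration by at least $2$. If they raise it by at least $r$, they induce a Poisson bracket of degree $r$ on $\gr\cB$, which we write as $\hbar P_r$.

Modulo $\hbar$, the bracket $P_r$ is the part of weight $r-2$ of the bracket that the deformation induces on $\cB/\hbar\cB=\C[[x,y,z]]^\Gamma$. The latter depends linearly on the first order class. It equals $\pi_0$, since $\sigma_0$ leaves $a,b,w,z_i$ central.

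Now set $\hbar=2$. Then $\gr\cB$ becomes $\C[[z]]\otimes\C[\Sigma]$, where $\Sigma$ is the smooth quadric $ab=w^2-1$. Filter it by degree in $a,b,w$, with symbols $a=x^2$, $b=y^2$, $w=xy$. The bracket $P_r$ raises this degree by at most $(r-2)/2$, and its symbol is the part of weight $r-2$ of $\pi_0$. The surface $\Sigma$ has the nondegenerate bracket
\[
\{a,b\}_\Sigma=4w,\qquad\{a,w\}_\Sigma=2a,\qquad\{w,b\}_\Sigma=2b ,
\]
which lowers the degree by one and has symbol $\partial_x\wedge\partial_y$. Every bivector field on $\Sigma$ is a multiple of it.

The symbol of $P_2$ is zero, and the $z_i$ are Casimirs of $P_2$ by Step I. So $P_2=c\,\{\ ,\ \}_\Sigma$ with $c\in\C[[z]]$. The derivation $\delta/\hbar$ preserves $P_2$, and its symbol is $\frac12xyE$. Taking symbols gives
\[
0=[\tfrac12xyE,\,c\,\partial_x\wedge\partial_y]=-2c\,xy\,\partial_x\wedge\partial_y .
\]
Hence $P_2=0$. Therefore $P_4$ is defined. It is a Poisson bracket that raises the degree by at most one and has symbol $\pi_0$.

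\noindent{\bf Step IV: no such bracket exists.}
For $\alpha,\beta\in\C[\Sigma]$ write
\[
P_4(\alpha,\beta)=v\,\{\alpha,\beta\}_\Sigma,\qquad P_4(z_i,\alpha)=Y_i(\alpha),\qquad P_4(z_i,z_j)=h_{ij},
\]
where the $Y_i$ are vector fields along $\Sigma$ that depend on $z$. The vector field
\[
Z=w(a\partial_a+b\partial_b+w\partial_w)-\partial_w
\]
is tangent to $\Sigma$. Its symbol is $\frac12xyE$, and its divergence for the symplectic area form is $2w$. An affine vector field tangent to $\Sigma$ lies in $\mathfrak{so}_3$, so it is the Hamiltonian field of a linear form in $a,b,w$. Comparing symbols with $\pi_0$, we find
\[
v=aw+b^2+v_1+v_0,\qquad Y_i=\delta_{i1}Z+\{\ell_i,\cdot\,\}_\Sigma .
\]
Here $v_0$ and the $h_{ij}$ lie in $\C[[z]]$, while $v_1$ and the $\ell_i$ are linear forms in $a,b,w$ with coefficients in $\C[[z]]$. The Jacobi identity for $z_i,\alpha,\beta$ is
\begin{equation}\label{eq:jacobi}
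Y_i(v)-v\dv Y_i+\sum_jh_{ij}\,\partial_{z_j}v+\sum_jY_j(\partial_{z_j}\ell_i)=0 .
\end{equation}
A direct computation gives
\[
Z(v)-2wv=-a-wv_1-\partial_wv_1-2wv_0 .
\]

The left side of \eqref{eq:jacobi} thus has degree at most two. Its symbol in degree two gives
\[
\{\ell_i,\,x^3y+y^4\}+xy\,(\partial_{z_1}\ell_i-\delta_{i1}v_1)=0 ,
\]
where $\{x,y\}=1$. For $\ell=\lambda x^2+\lambda'xy+\lambda''y^2$ we have
\[
\{\ell,\,x^3y+y^4\}\equiv2\lambda x^4+4\lambda'y^4\pmod{xy}.
\]
Hence $\ell_i=\lambda_ib$ with $\lambda_i\in\C[[z]]$ for every $i$. Since $\{y^2,x^3y+y^4\}=-6x^2y^2$, the case $i=1$ then gives $v_1=(\partial_{z_1}\lambda_1)\,b-6\lambda_1w$.

Finally take $i=1$ in \eqref{eq:jacobi}, and keep the part that is odd under the involution $(a,b,w)\mapsto(-a,-b,-w)$ of $\Sigma$:
\[
-a-2v_0w+\{\ell_1,v_1\}_\Sigma+\sum_jh_{1j}\,\partial_{z_j}v_1+\sum_j\{\ell_j,\partial_{z_j}\ell_1\}_\Sigma=0 .
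\]
Every term except the first lies in the $\C[[z]]$-span of $b$ and $w$. This is impossible, because $a,b,w$ are linearly independent on $\Sigma$.
\end{proof}

\subsection{The quantization criterion}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
If $\dim M\le2$, then $HH^3(A)=0$ by \eqref{eq:HH}, so every first order deformation extends to all orders. If no fixed component has codimension two, then every noncommutative Poisson structure is an invariant Poisson bivector field, and \eqref{eq:dolgushev} quantizes it.

In the remaining case there is a fixed component of codimension two and positive dimension. Since $G$ preserves the orientation, its generic stabilizer is a finite subgroup of $SO(2)$. Proposition \ref{prop:obstructed} gives a noncommutative Poisson structure with no quantization.
\end{proof}

\begin{rmk}
The orientation hypothesis in Theorem \ref{thm:quant} is used only to make the stabilizer cyclic. For arbitrary actions, we leave the quantization question undecided when $\dim M\ge3$, the twisted part of $HH^2(A)$ is nonzero, and all the components that carry it have dihedral generic stabilizers. Theorems \ref{thm:formal} and \ref{thm:poisson} have no such exception.

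The bivector fields in Proposition \ref{prop:obstructed} are degenerate. The proposition therefore does not bear on the conjecture of Dolgushev and Etingof \cite{DE} on deformations of quantized symplectic orbifolds, which is studied for $\Z/2$ in \cite{HT2}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BG} J. Block and E. Getzler, \emph{Quantization of foliations}, Proceedings of the XXth International Conference on Differential Geometric Methods in Theoretical Physics, World Scientific, 1992, 471--487.

\bibitem{Co} A. Connes, \emph{Non-commutative differential geometry}, Publ. Math. IH\'ES \textbf{62} (1985).

\bibitem{Do} V. Dolgushev, \emph{Covariant and equivariant formality theorems}, Adv. Math. \textbf{191} (2005), 147--177; arXiv:math/0307212.

\bibitem{DE} V. Dolgushev and P. Etingof, \emph{Hochschild cohomology of quantized symplectic orbifolds and the Chen--Ruan cohomology}, arXiv:math/0410562.

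\bibitem{EG} P. Etingof and V. Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. \textbf{147} (2002), 243--348.

\bibitem{Ge} M. Gerstenhaber, \emph{The cohomology structure of an associative ring}, Ann. of Math. \textbf{78} (1963), 267--288.

\bibitem{HOT} G. Halbout, J.-M. Oudom and X. Tang, \emph{Deformations of linear Poisson orbifolds}, arXiv:0807.0027.

\bibitem{HT} G. Halbout and X. Tang, \emph{Noncommutative Poisson structures on orbifolds}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2249--2277; arXiv:math/0606436.

\bibitem{HT2} G. Halbout and X. Tang, \emph{Dunkl operator and quantization of $\Z_2$-singularity}, arXiv:0908.4301.

\bibitem{Ke} B. Keller, \emph{Derived invariance of higher structures on the Hochschild complex}, preprint, 2003.

\bibitem{Ko} M. Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. \textbf{66} (2003), 157--216.

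\bibitem{NS} C. Negron and T. Schedler, \emph{The Hochschild cohomology ring of a global quotient orbifold}, with appendices by P. Belmans, P. Etingof and the authors, arXiv:1809.08715.

\bibitem{NW} C. Negron and S. Witherspoon, \emph{The Gerstenhaber bracket as a Schouten bracket for polynomial rings extended by finite groups}, arXiv:1511.02533.

\bibitem{NPPT} N. Neumaier, M. J. Pflaum, H. Posthuma and X. Tang, \emph{Homology of formal deformations of proper \'etale Lie groupoids}, J. Reine Angew. Math. \textbf{593} (2006), 117--168; arXiv:math/0412462.

\bibitem{SW} A. V. Shepler and S. Witherspoon, \emph{Group actions on algebras and the graded Lie structure of Hochschild cohomology}, arXiv:0911.0938.

\bibitem{Xu} P. Xu, \emph{Noncommutative Poisson algebras}, Amer. J. Math. \textbf{116} (1994), 101--125.

\end{thebibliography}

\end{document}
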